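# Hydrodynamical Fluctuations about Nonequilibrium Steady States without Scale Invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Sewell's macrostatistical theory, the fluctuations about a steady state of a scale invariant diffusive system form a Gaussian Markov process whose spatial correlations are generically of long range. The theory leaves open the hydrodynamic limit for laws that are not scale invariant. We construct this limit for a compressible viscous fluid, or fluid mixture, at rest in a smooth container of linear size $L$. The gradients may be arbitrarily large. We require only that the state be dissipative and not lie exactly at a stability threshold, which we determine. The usual normalization fails in every dissipative nonequilibrium rest state, since the variances of the scalar fields exceed their local equilibrium values by a factor of at least a constant times $L^2$. With the corrected normalization, the fluctuations converge to a Gaussian Markov process driven by the random stress alone. Its correlations are of long range if and only if the state is out of equilibrium, so that no genericity condition remains. At short distances they obey an exact $|k|^{-4}$ law with position dependent coefficients.

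## 1. Introduction

Correlations over macroscopic distances are a characteristic feature of systems held out of equilibrium by reservoirs. They have been derived for stochastic lattice gases [1] and, for general diffusion laws, within macroscopic fluctuation theory [2]. Sewell [3] obtained them for quantum systems from three model-independent hypotheses: regression, local equilibrium and chaoticity. He showed that, in the hydrodynamic limit, the fluctuations form a Gaussian Markov process [3, Prop. 5.5], and that its correlations are of long range unless the entropy and the transport coefficients are specially related [3, Prop. 6.2].

These results assume that the macroscopic law is scale invariant and that the conserved fields are even under time reversal. Both assumptions fail for the Navier–Stokes equations, and the removal of the first is posed as an open problem in [3, Section 7]. Sewell subsequently treated a viscous fluid of fixed finite size [4], taking the view that scale dependence rules out a hydrodynamic limit. His conclusion about long range correlations was again a generic one.

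Much is known about fluids at a formal level. Kirkpatrick, Cohen and Dorfman [5] and Ronis and Procaccia [6] found that a temperature gradient produces fluctuations with spectrum proportional to $|k|^{-4}$. Schmitz and Cohen [7] studied large gradients in a fluid layer. The enhancement of fluctuations with system size is discussed in [8], and low Mach number equations for fluctuating mixtures are formulated in [9]. The effect of walls on sound was calculated by Kirchhoff [10] and, for nonuniform wall temperature, by Rott [11]. These mechanisms underlie our results, and we claim no novelty for them. Rigorous work on the low Mach number limit includes [12–14], and we borrow from [13] the idea of exploiting the damping of sound in boundary layers. Those works concern the deterministic initial value problem, whereas stationary fluctuations require control over infinite times.

In this article we solve the problem of [3] for the steady states of a fluid at rest. These are the solutions of the same nonlinear diffusion equation as in [3], but the convective currents are now retained. Our starting point is the linear Langevin equation to which the hypotheses of [3, 4] lead at finite size $L$. Our results are the following.

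(I) If the state is dissipative for all large $L$ and is not marginal, then the fluctuations converge to a Gaussian Markov process as $L\to\infty$. The scalar fields must be normalized by $L^{d/2-1}$, in place of the factor $L^{d/2}$ used in [3] (Prop. 4.1).

(II) The limiting correlations are of long range in every region where the steady state is nonuniform, whatever the entropy and the transport coefficients. Their short distance behaviour is given by an explicit formula (Props. 5.1 and 5.2).

(III) Apart from the marginal case, dissipativity for large $L$ is equivalent to two conditions that do not involve $L$ (Prop. 3.3). Both hold near equilibrium for a fluid with nonzero thermal expansion. The one that concerns sound holds for such a fluid, with arbitrary gradients, when each wall is in contact with a single reservoir (Prop. 3.4).

Our strategy is to estimate the resolvent of the linearized law, uniformly in $L$, on the whole closed right half-plane. On the diffusive time scale, the slow modes have frequencies of order $1$, the sound modes have frequencies of order $L$, and the walls damp or amplify sound at rates of order $L^{1/2}$. Once these three scales are controlled, the limit follows from Plancherel's theorem.

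Section 2 specifies the model and Section 3 analyses its dissipativity. The limit process is constructed in Section 4 and its correlations are obtained in Section 5. Section 6 describes what remains open. The resolvent estimates are proved in three Appendices.

## 2. The Model

Let $\Omega\subset\mathbf R^d$, $d\ge2$, be bounded and connected, with smooth boundary and inward normal $\mathbf n$. The fluid occupies $L\Omega$. As in [3], the units of length and time are $L$ and $L^2$. We put $\varepsilon=1/L\le1$.

We denote the norms of $L^2(\Omega)$ and $H^s(\Omega)$ by $\|\cdot\|$ and $\|\cdot\|_s$, and the space of divergence free fields in $H^1_0$ by $H^1_{0,\sigma}$. Pairings are bilinear. Constants implied by $\lesssim$ are independent of $\varepsilon$, of the spectral parameter and of the data.

**2.1. The Phenomenological Law.** The conserved densities are the mass $\rho>0$, the momentum $\rho v$, and $m$ scalars $q=(q_1,\dots,q_m)$. Here $q_1$ is the energy and the others are, for example, the masses of solutes. The entropy density $s(\rho,q)$ is smooth, with negative definite Hessian. We define
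$$\theta=\partial_qs,\quad \alpha=\partial_\rho s,\quad T=1/\theta_1>0,\quad P=T(s-\alpha\rho-\theta\cdot q),\quad h=q+Pe_1,$$
where $e_1=(1,0,\dots,0)$ and $\theta,\alpha,P$ are evaluated in the local rest frame. The equations of motion are
$$\begin{aligned}
&\partial_t\rho+L\nabla\cdot(\rho v)=0,\\
&\partial_t(\rho v)+L\nabla\cdot(\rho v\otimes v)+L\nabla P=\nabla\cdot\sigma(v),\\
&\partial_tq+L\nabla\cdot(hv)+\nabla\cdot\big(K\nabla\theta-e_1\sigma(v)v\big)=0,
\end{aligned}\tag{2.1}$$
with
$$\sigma(v)=\eta\big(\nabla v+\nabla v^{T}-\tfrac2d(\nabla\cdot v)I\big)+\eta_b(\nabla\cdot v)I.$$
The viscosities $\eta>0$, $\eta_b\ge0$ and the symmetric positive definite matrix $K$ are smooth functions of the thermodynamic state. The factors $L$ in Eq. (2.1) express the lack of scale invariance. By Korn's inequality, the form $a(v,w)=\int\sigma(v):\nabla w$ is coercive on $H^1_0$.

On $\partial\Omega$ the velocity vanishes and the reservoirs fix $\theta$. The total mass is fixed. A *rest state* is a solution, smooth on $\overline\Omega$, of
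$$v=0,\qquad P=\text{const},\qquad\nabla\cdot(K\nabla\theta)=0 .$$
It is independent of $L$, and is an equilibrium state precisely when $\theta$ is constant. From now on all coefficients are evaluated in a fixed rest state. We denote the $m\times d$ matrix $-\nabla\theta$ by $g$.

**2.2. The Linearized Law.** Let $\xi_\rho,\xi_q,\xi_\theta,\xi_P$ be first order variations of $\rho,q,\theta,P$, and put
$$u=-\varepsilon\xi_\theta,\qquad p=\varepsilon\xi_P,\qquad r=\varepsilon\xi_\rho/\rho,\qquad y=\varepsilon\xi_q-hr .$$
Since $T^{-1}dP=-\rho\,d\alpha-h\cdot d\theta$, the value of $-\varepsilon^2s''$ on two variations is $u\cdot y'+pr'/T$. Hence
$$y=Au+bp,\qquad r=T(b\cdot u+cp),\tag{2.2}$$
where $\begin{pmatrix}A&b\\ b^T&c\end{pmatrix}$ is symmetric and positive definite. For $m=1$, $b$ is proportional to the coefficient of thermal expansion. We define
$$\beta=T(c-b\cdot A^{-1}b)>0,\qquad D=A^{-1}K,\qquad\nu=\eta/\rho .$$
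These are the adiabatic compressibility, the diffusion matrix and the kinematic viscosity. The matrix $D$ is diagonalizable, with positive eigenvalues.

Applying Eq. (2.2) to the spatial variation of the rest state, we obtain
$$\rho\nabla(h/\rho)=Ag,\qquad v\cdot\nabla\rho/\rho=Tb\cdot gv .\tag{2.3}$$
The linearization of Eq. (2.1) is therefore $\partial_t\mathcal MX+\mathcal A_\varepsilon X=0$, where $X=(u,p,v)$, $\mathcal MX=(y,r,\rho v)$ and
$$\mathcal A_\varepsilon X=\Big(Agv-\nabla\cdot\big(K\nabla u+B(u,p)\big),\ \ \rho^{-1}\nabla\cdot(\rho v),\ \ \varepsilon^{-2}\nabla p-\nabla\cdot\sigma(v)\Big).$$
Here $B(u,p)=-\varepsilon\xi_K\nabla\theta$, with $\xi_K$ the variation of $K$. It is linear in $(u,p)$, with smooth coefficients independent of $\varepsilon$.

We regard $\mathcal T_\varepsilon(z)=z\mathcal M+\mathcal A_\varepsilon$ as a map between the complex spaces
$$\mathcal V=\Big\{X\in H^1_0\times L^2\times H^1_0:\int\rho r=0\Big\},\qquad\mathcal W=\Big\{(G,H,F)\in H^{-1}\times L^2\times H^{-1}:\int\rho H=0\Big\}.$$
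For $z\ne0$, its invertibility is unaffected if both integral constraints are dropped.

For fixed $\varepsilon$, pairing $\mathcal A_\varepsilon X$ with $(\bar u,\bar p/T,\bar v)$ gives a continuous form satisfying Gårding's inequality. Thus $\mathcal T_\varepsilon(z)$ is invertible for large real $z$, and the linearized law generates an analytic semigroup [15]. We call the state *dissipative* at size $L$ if $\mathcal T_\varepsilon(z)$ is invertible for all ${\rm Re}\,z\ge0$, that is, if this semigroup decays exponentially. This is our form of the dissipativity condition of [3, 4]. We call the state *unstable* if invertibility fails at some point with ${\rm Re}\,z>0$.

**2.3. The Fluctuation Process.** Now let $\xi_\rho,\xi_q$ and $v$ be the fluctuation fields, normalized by $L^{d/2}$ as in [3]. Then $u,p,y,r$ are normalized by $L^{d/2-1}$. We assume that these fields obey the linearized law with the random currents of Landau and Lifshitz [16]. This is the equation derived from the macrostatistical hypotheses in [3] for diffusive currents and in [4] for a simple fluid. It reads
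$$d\,\mathcal MX_t+\mathcal A_\varepsilon X_t\,dt=J_\varepsilon\,d\mathsf N_t,\qquad J_\varepsilon n=\big(\varepsilon\nabla\cdot((2K)^{1/2}n_1),\ 0,\ \nabla\cdot(\Gamma n_2)\big).\tag{2.4}$$
Here $\mathsf N$ is a cylindrical Wiener process on the space $\mathfrak h$ of square integrable pairs $n=(n_1,n_2)$, where $n_1$ is an $m\times d$ matrix field and $n_2$ is a symmetric tensor field. The nonnegative map $\Gamma(x)$ on symmetric tensors is defined by $|\Gamma(\nabla w)_{\rm sym}|^2=2T\sigma(w):\nabla w$.

For a real test function $\Phi=(\varphi,\chi,w)\in H_0^1\times L^2\times H^1_0$, we put
$$\Xi^\varepsilon_t(\Phi)=\langle\mathcal MX_t,\Phi\rangle=\int(y_t\cdot\varphi+r_t\chi+\rho v_t\cdot w).$$
If the state is dissipative, the stationary solution of Eq. (2.4) is
$$\Xi^\varepsilon_t(\Phi)=\int_{-\infty}^t\big(\gamma_\varepsilon(t-s,\Phi),d\mathsf N_s\big),\tag{2.5}$$
where $\gamma_\varepsilon(\cdot,\Phi)\in L^2(\mathbf R_+;\mathfrak h)$ has the Laplace transform $\hat\gamma_\varepsilon$ given by
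$$\big(\hat\gamma_\varepsilon(z,\Phi),n\big)=\langle\mathcal M\mathcal T_\varepsilon(z)^{-1}J_\varepsilon n,\Phi\rangle .\tag{2.6}$$
By Plancherel's theorem,
$$E\,\Xi_t^\varepsilon(\Phi)^2=\frac1{2\pi}\int_{\mathbf R}\|\hat\gamma_\varepsilon(i\tau,\Phi)\|^2\,d\tau.\tag{2.7}$$

## 3. Slow Modes, Sound Modes and Dissipativity

**3.1. The Slow Problem.** Let $\mathcal V_0\subset\mathcal V$ consist of those $X$ for which $p$ is constant. Let $\mathcal W_0$ be obtained from $\mathcal W$ by restricting the functional $F$ to $H^1_{0,\sigma}$. This restriction annihilates $\varepsilon^{-2}\nabla p$, so $\mathcal T_\varepsilon(z)$ induces an operator $\mathcal T_0(z):\mathcal V_0\to\mathcal W_0$ that is independent of $\varepsilon$. The following result is proved in Appendix A.

**Proposition 3.1.** *(1) $\mathcal T_0(z)$ is Fredholm of index zero. Let $Z$ be a compact set on which it is injective. Then, for small $\varepsilon$ and $z\in Z$, every solution of $\mathcal T_\varepsilon(z)X=f$ satisfies*
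$$\|X-\mathcal T_0(z)^{-1}f\|_{\mathcal V}\lesssim\varepsilon^2\|f\|_{\mathcal W}.$$

*(2) There is an $R$ such that $\mathcal T_0(z)$ is invertible for ${\rm Re}\,z\ge0$, $|z|\ge R$. In this region, $X=\mathcal T_0(z)^{-1}(0,0,F)$ satisfies*
$$\|v\|_1+|z|\,\|u\|_1+|z|^{1/2}\big(\|v\|+\|\nabla\cdot v\|\big)+|z|^{3/2}\big(\|u\|+|p|\big)\lesssim\|F\|_{-1}.\tag{3.1}$$

**3.2. The Sound Modes.** A *sound frequency* is a number $\omega>0$ for which the problem
$$-\nabla\cdot(\rho^{-1}\nabla e)=\omega^2\beta e,\qquad \mathbf n\cdot\nabla e=0\ \text{ on }\partial\Omega,$$
has a nonzero solution. The solutions form a finite dimensional space $E_\omega$ of smooth functions. We define a real linear operator $R_\omega$ on $E_\omega$ by
$$\int_\Omega\beta(R_\omega e')e=\int_{\partial\Omega}\Big[\frac{\nu^{1/2}}\rho\nabla e'\cdot\nabla e+\omega^2T\,(b\cdot D^{1/2}A^{-1}b)\,e'e+\frac T\rho\,e\;b\cdot D(D^{1/2}+\nu^{1/2})^{-1}g\nabla e'\Big].\tag{3.2}$$
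The first two terms are the viscous and thermal wall losses of Kirchhoff. The third is Rott's term. Since $\nabla e'$ is tangential on $\partial\Omega$, it involves only the tangential derivatives of $\theta$.

**3.3. The Dissipativity Criterion.**

**Definition 3.2.** A rest state is *regular* if it satisfies the following two conditions.

**(S.1)** $\mathcal T_0(z)$ is injective whenever ${\rm Re}\,z\ge0$.

**(S.2)** Every eigenvalue $\lambda$ of every $R_\omega$ satisfies ${\rm Re}\,\lambda>|{\rm Im}\,\lambda|$.

It is *marginal* if it is not regular but satisfies the weak forms of both conditions: injectivity for ${\rm Re}\,z>0$, and ${\rm Re}\,\lambda\ge|{\rm Im}\,\lambda|$.

The next proposition is proved in Appendices B and C. It shows that a state is regular if and only if it is dissipative for all large $L$ and is not marginal.

**Proposition 3.3.** *(1) A regular state is dissipative for all large $L$. Moreover, uniformly in such $L$ and in ${\rm Re}\,z\ge0$,*
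$$\|\mathcal T_\varepsilon(z)^{-1}(\varepsilon G,0,F)\|_{\mathcal V}\lesssim\|G\|_{-1}+\|F\|_{-1}.\tag{3.3}$$

*(2) A state that is neither regular nor marginal is unstable for all large $L$.*

We now give conditions under which regularity can be verified.

**Proposition 3.4.** *(1) Suppose that $b\ne0$ at some point of $\partial\Omega$, and let $g_\partial$ be the maximum of the tangential gradient of $\theta$ on $\partial\Omega$. Then the inequality in (S.2) holds whenever $\omega>Cg_\partial$, where $C$ depends only on upper and lower bounds for $\rho,T,A,K,\eta$. In particular, (S.2) holds if $\theta$ is constant on each component of $\partial\Omega$.*

*(2) Condition (S.1) is stable under changes of the rest state that are small in the $C^2$ norm of the coefficients. It holds at equilibrium. It also holds, for arbitrary temperature differences, if $m=1$ and $b\equiv0$.*

**Comment.** Consequently, all rest states sufficiently close to an equilibrium state with $b\ne0$ are regular. Such states exist for all smooth, nearly constant boundary values of $\theta$, by the implicit function theorem. For them the results below need no stability assumption.

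**Proof of Prop. 3.4.** (1) Let $R_\omega e=\lambda e$, with $e\neq0$. Then $\lambda\int\beta|e|^2=S+S'$, where $S$ comes from the first two terms of Eq. (3.2), evaluated on $(e,\bar e)$, and $S'$ comes from the third. Since $D^{1/2}A^{-1}$ is symmetric and positive definite,
$$S\gtrsim\int_{\partial\Omega}\big(|\nabla e|^2+\omega^2|b|^2|e|^2\big),\qquad |S'|\lesssim g_\partial\int_{\partial\Omega}|b|\,|e|\,|\nabla e|\lesssim g_\partial S/\omega .$$
If $S$ were zero, $e$ and its normal derivative would vanish on an open part of $\partial\Omega$. Then $e=0$ by unique continuation [17]. So $S>0$, and the required inequality holds as soon as $|S'|<S/2$.

(2) Consider a convergent sequence of states with normalized null vectors $X_j$ of $\mathcal T_0(z_j)$, where ${\rm Re}\,z_j\ge0$. The constant $R$ of Prop. 3.1 can be taken uniform along the sequence, so the $z_j$ are bounded. By Appendix A, $\mathcal T_0(z)$ is an isomorphism plus a compact operator. Hence a subsequence of the $X_j$ converges strongly to a null vector for the limiting state. This proves the first assertion.

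At equilibrium the coefficients are constant and $g=B=0$. Pair the first two components of $\mathcal T_0(z)X=0$ with $(\bar u,\bar p/T)$. Since $p$ is constant, this gives
$$z\int(y\cdot\bar u+r\bar p/T)+\int K\nabla u:\nabla\bar u=0.$$
So $u=0$, and the mass constraint gives $p=0$. Then $\nabla\cdot v=0$, and testing the third component with $\bar v$ gives $v=0$.

If $m=1$ and $b\equiv0$, then $\rho$ is constant by Eq. (2.3), and the mass constraint gives $p=0$. Again $v=0$. The first equation becomes $zAu=\Delta(Ku)$, and testing it with $K\bar u$ gives $u=0$. ∎

## 4. The Hydrodynamic Limit of the Fluctuation Process

Let $\mathcal E$ be the real space $H^1_0\times L^2\times H^1_{0,\sigma}$. Test functions in $\mathcal E$ observe all the scalar densities and the solenoidal part of the momentum. We define $\hat\gamma_0$ by Eq. (2.6) with $\varepsilon=0$, wherever $\mathcal T_0(z)$ is invertible.

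**Proposition 4.1.** *Suppose that the rest state is dissipative for all large $L$ and is not marginal.*

*(1) For each $\Phi\in\mathcal E$, $\hat\gamma_0(\cdot,\Phi)$ is the Laplace transform of a function $\gamma_0(\cdot,\Phi)\in L^2(\mathbf R_+;\mathfrak h)$. As $L\to\infty$, $\Xi^\varepsilon_t(\Phi)$ converges in mean square, uniformly in $t$, to*
$$\Xi_t(\Phi)=\int_{-\infty}^t\big(\gamma_0(t-s,\Phi),d\mathsf N_s\big).$$

*(2) $\Xi$ is a stationary Gaussian Markov process.*

**Comments.** (1) Since $J_0$ involves only $n_2$, the limit is driven by the random stress alone. The random diffusive currents, which are the only noise in [3], drop out.

(2) If $w$ is not solenoidal, $\hat\gamma_\varepsilon(i\tau,\Phi)$ is still uniformly bounded, by Eq. (3.3), and converges pointwise, by Prop. 3.1(1). Hence the full momentum field converges after integration against any square integrable function of time.

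**Proof of Prop. 4.1.** (1) The state is regular, by Prop. 3.3. Let $X=\mathcal T_\varepsilon(z)^{-1}J_\varepsilon n$, with ${\rm Re}\,z\ge0$. Then $\|X\|_{\mathcal V}\lesssim\|n\|$ by Eq. (3.3). Further,
$$z\langle\mathcal MX,\Phi\rangle=\langle J_\varepsilon n,\Phi\rangle-\langle\mathcal A_\varepsilon X,\Phi\rangle,$$
and the term $\varepsilon^{-2}\nabla p$ does not contribute because $\nabla\cdot w=0$. Therefore
$$\|\hat\gamma_\varepsilon(z,\Phi)\|\lesssim(1+|z|)^{-1}\|\Phi\|_{\mathcal E}.$$
By Prop. 3.1(1), $\hat\gamma_\varepsilon(z,\Phi)\to\hat\gamma_0(z,\Phi)$ in $\mathfrak h$ for each such $z$. Dominated convergence and Plancherel's theorem show that $\gamma_\varepsilon(\cdot,\Phi)$ converges in $L^2(\mathbf R_+;\mathfrak h)$ to a function with transform $\hat\gamma_0$. The assertion now follows from Eq. (2.5).

(2) Only the Markov property needs proof. Fix $z>0$. The continuous functional $f\mapsto\langle\mathcal M\mathcal T_0(z)^{-1}f,\Phi\rangle$ on $\mathcal W_0$ is represented by some $\Psi_z\in\mathcal E$. The resolvent identity gives
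$$\hat\gamma_0(z',\Psi_z)=\frac{\hat\gamma_0(z',\Phi)-\hat\gamma_0(z,\Phi)}{z-z'},$$
which means that $\gamma_0(s,\Psi_z)=\int_0^\infty e^{-zt}\gamma_0(t+s,\Phi)\,dt$. Hence, if $\mathcal N_0$ is the $\sigma$-algebra of the noise up to time $0$,
$$\int_0^\infty e^{-zt}E\big(\Xi_t(\Phi)\,|\,\mathcal N_0\big)\,dt=\Xi_0(\Psi_z).$$
The conditional expectation is bounded and continuous in $t$, in mean square. By uniqueness of the Laplace transform, it lies for every $t\ge0$ in the closed linear span of $\{\Xi_0(\Psi):\Psi\in\mathcal E\}$. For a stationary Gaussian process adapted to the noise, this implies the Markov property. ∎

## 5. Long Range Spatial Correlations

**5.1. The Static Two-Point Function.** By Eq. (2.2), for each $f\in C_c^\infty(\Omega;\mathbf R^m)$ there is a $\Phi_f\in\mathcal E$ with $\langle\mathcal MX,\Phi_f\rangle=\int u\cdot f$. For a regular state we define
$$W(f,f')=E\big(\Xi_0(\Phi_f)\,\Xi_0(\Phi_{f'})\big)=\lim_{L\to\infty}L^{-2}E\big(\xi_\theta(f)\,\xi_\theta(f')\big).$$
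To examine $W$ near a point $x_0\in\Omega$ we use, as in [3], the test functions $f_\ell(x)=\ell^{-d/2}f((x-x_0)/\ell)$. We denote the projection onto the orthogonal complement of $k\in\mathbf R^d$ by $\mathsf P_k$.

**Proposition 5.1.** *Suppose that the state is regular.*

*(1) $W(f,f)\lesssim\|f\|_{-1}^2$. If $d\le3$, then $W$ has a kernel that is continuous on $\overline\Omega\times\overline\Omega$.*

*(2) Let $f$ be a finite sum of third derivatives of functions in $C^\infty_c(\mathbf R^d;\mathbf R^m)$. Then*
$$\lim_{\ell\downarrow0}\ell^{-4}W(f_\ell,f_\ell)=\int\frac{\hat f(k)^*\,\mathcal S(k)\,\hat f(k)}{|k|^4}\,\frac{dk}{(2\pi)^d},\tag{5.1}$$
*where, with all coefficients evaluated at $x_0$,*
$$\mathcal S(k)=\frac{T\nu}{\pi\rho}\int_{\mathbf R}(i\tau+D)^{-1}g\,\mathsf P_k\,g^T(-i\tau+D^T)^{-1}\frac{d\tau}{\tau^2+\nu^2}.$$

**Comment.** By (1), the $\delta$-function term of local equilibrium disappears in the limit. Eq. (5.1) takes the place of the local equilibrium condition [3, Eq. (4.14)]. For $m=1$ it states that the temperature fluctuations have the local spectrum
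$$\frac{T\,|\mathsf P_k\nabla T|^2}{\rho D(D+\nu)\,|k|^4}.$$
This is the formula of [5, 6], here proved for variable coefficients, large gradients and any smooth container.

**Proof of Prop. 5.1.** (1) Let $X=\mathcal T_0(i\tau)^{-1}J_0n$, with $\|n\|\le1$. By (S.1) and Eq. (3.1),
$$\|v\|_1+(1+|\tau|)(\|u\|_1+|p|)\lesssim1.$$
Hence $\nabla\cdot(K\nabla u+B(u,p))=i\tau y+Agv$ is bounded in $H^1$. As $p$ is constant, elliptic regularity gives $\|u\|_3\lesssim1$. By interpolation,
$$\|u\|_s\lesssim(1+|\tau|)^{-(3-s)/2},\qquad1\le s\le3.\tag{5.2}$$
This bound is square integrable in $\tau$ for $s<2$. By Eq. (2.7), $W$ therefore extends to a bounded form on the dual of $H^s\cap H^1_0$ for $1\le s<2$. The choice $s=1$ gives the first assertion. If $d\le3$, we choose $s>d/2$, so that point evaluations belong to this dual and depend continuously on the point.

(2) Eq. (5.2), with $s=3$ and $s=1$, gives
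$$\ell^{-3}\|\hat\gamma_0(i\tau/\ell^2,\Phi_{f_\ell})\|\lesssim\min(1,|\tau|^{-1}).\tag{5.3}$$
By Eq. (2.7), $\ell^{-4}W(f_\ell,f_\ell)$ is $(2\pi)^{-1}$ times the integral over $\tau$ of the square of the left side. So it suffices to compute the limit of that side for fixed $\tau\ne0$.

Let $z=i\tau/\ell^2$ and $X=\mathcal T_0(z)^{-1}J_0n$, where $n$ may depend on $\ell$. Regard
$$n_\ell=\ell^{d/2}n,\qquad v_\ell=\ell^{d/2-1}v,\qquad u_\ell=\ell^{d/2-3}u$$
as functions of $(x-x_0)/\ell$, extended by zero to $\mathbf R^d$. Then $\|n_\ell\|=\|n\|$ and $\int u\cdot f_\ell=\ell^3\int u_\ell\cdot f$.

Suppose that $n_\ell$ converges weakly to $n'$. By Eq. (3.1), $u_\ell$ and $v_\ell$ are bounded in $H^1(\mathbf R^d)$, while $\|\nabla\cdot v_\ell\|$ and $|zp|$ are $O(\ell)$. The rescaled term $B$ carries a factor $\ell$. Thus every weak limit $(u',v')$ solves the system with coefficients frozen at $x_0$, namely
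$$(i\tau+D|k|^2)\hat u'=-g\hat v',\qquad\rho(i\tau+\nu|k|^2)\hat v'=i\,\mathsf P_k(\Gamma\hat n'_2)k .$$
This determines the limit uniquely.

Since the weakly convergent family $n_\ell$ was arbitrary, the functionals $n_\ell\mapsto\int u_\ell\cdot f$ converge in norm to $n'\mapsto\int u'\cdot f$. For solenoidal $w$ on $\mathbf R^d$ we have $\int|\Gamma(\nabla w)_{\rm sym}|^2=2T\eta\int|\nabla w|^2$. The squared norm of the limit functional is therefore
$$\int\frac{2T\nu|k|^2}{\rho\,(\tau^2+\nu^2|k|^4)}\,\big|\mathsf P_kg^T(-i\tau+D^T|k|^2)^{-1}\hat f(k)\big|^2\frac{dk}{(2\pi)^d}.$$
Integrating against $d\tau/2\pi$ and replacing $\tau$ by $|k|^2\tau$, we obtain Eq. (5.1). ∎

**5.2. The Range of the Correlations.** As in [3], we say that correlations are of *long range* if their two-point function is not supported on the diagonal.

**Proposition 5.2.** *Let $O\subset\Omega$ be an open ball on which $\theta$ is not constant.*

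*(1) If the state is regular, then $W$ does not vanish off the diagonal of $O\times O$. At equilibrium, on the other hand, $W=0$. Thus the limiting correlations are of long range if and only if the state is out of equilibrium.*

*(2) If the state is dissipative for all large $L$, whether or not it is marginal, then there is an $f\in C_c^\infty(O;\mathbf R^m)$ such that*
$$\liminf_{L\to\infty}L^{-2}E\,\xi_\theta(f)^2>0 .$$

**Comment.** By (2), the convergence postulated in [3, Eq. (3.20)] is false for every dissipative nonequilibrium rest state of the model. The change of normalization is thus unavoidable.

**Proof of Prop. 5.2.** (1) Choose $x_0\in O$ with $g(x_0)\ne0$. As $d\ge2$, the nonnegative matrix $\mathcal S(k)$ is nonzero on an open set of $k$. So the right side of Eq. (5.1) is positive for a suitable $f$, and $W(f,f)>0$ for some $f$ supported in $O$.

Suppose that $W$ vanished off the diagonal of $O\times O$. Cover the support of this $f$ by small cubes $C_j\subset O$ from a grid. Since $W$ is continuous on $L^2$,
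$$W(f,f)=\sum_jW(f1_{C_j},f1_{C_j})\lesssim\sum_j\|f1_{C_j}\|^2_{-1}.$$
By Sobolev's inequality, $\|f1_{C_j}\|_{-1}\lesssim|C_j|^{\kappa}$ for some $\kappa>1/2$. The sum therefore tends to zero with the mesh, which is a contradiction.

At equilibrium, the energy identity in the proof of Prop. 3.4(2) gives $u=0$ for all data $(0,0,F)$. Hence $W=0$.

(2) By Prop. 3.1, Eq. (2.7) and Fatou's lemma, the lower limit is at least
$$\frac1{2\pi}\int_{|\tau|\ge R}\|\hat\gamma_0(i\tau,\Phi_f)\|^2d\tau .$$
For $|\tau|\ge R$, Eq. (5.2) uses only Eq. (3.1), which requires no stability assumption. The proof of Eq. (5.1) therefore applies to this truncated integral and gives the same limit. So the integral is positive for a suitable test function supported in $O$. ∎

## 6. Concluding Remarks

For a fluid at rest, scale invariance is not needed for a hydrodynamic limit, provided that the scalar fields and the momentum are normalized differently. The Gaussian Markov structure of [3] survives, and is still determined by the entropy, the transport coefficients and the boundary data. The conclusion about long range correlations becomes stronger: it holds for every regular nonequilibrium state, with an amplitude larger by the factor $L^2$.

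Our results have the following limitations.

(a) We have assumed the Langevin equation (2.4), and have not derived it from microscopic dynamics. The unnormalized scalar fluctuations are of order $L^{1-d/2}$, which is small only for $d\ge3$. For $d=2$ the results should be read as statements about the linear theory.

(b) For marginal states we prove only the lower bound of Prop. 5.2(2).

(c) We have not treated steady states with a mean flow, nor the equal time correlations of the sound modes.

## Appendix A: Proof of Proposition 3.1

We use two operators associated with the Stokes problem with zero boundary velocity. For $f\in L^2$ of mean zero, let $\mathfrak Bf\in H^1_0$ be the velocity with divergence $f$ and zero force. For $F\in H^{-1}$, let $\mathfrak PF$ be the mean zero pressure with force $F$ and zero divergence. The classical estimates [18] are
$$\|\mathfrak Bf\|_1\lesssim\|f\|,\qquad\|\mathfrak PF\|\lesssim\|F\|_{-1},\qquad\|\mathfrak PF\|_1\lesssim\|F\|.$$
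Also, $\mathfrak P\nabla p=p-\langle p\rangle$, where $\langle p\rangle$ is the mean of $p$, and $F(\mathfrak Bf)=-\int f\,\mathfrak PF$. By duality,
$$\|\mathfrak B\nabla\cdot j\|\lesssim\|j\|\quad\text{if }j\in H^1\text{ and }j\cdot\mathbf n=0\text{ on }\partial\Omega.\tag{A.1}$$

**Part (1).** Drop the two integral constraints. By the Lax–Milgram lemma and the properties of $\mathfrak B$, the map
$$(u,p,v)\mapsto\big(-\nabla\cdot(K\nabla u),\ \nabla\cdot v+p,\ -\nabla\cdot\sigma(v)\big)$$
is an isomorphism of $H^1_0\times\mathbf C\times H^1_0$ onto $H^{-1}\times L^2\times(H^1_{0,\sigma})'$. It differs from $\mathcal T_0(z)$ by a compact operator. Restoring one constraint on each side leaves the index equal to zero.

Now let $\mathcal T_\varepsilon(z)X=f$. Applying $\mathfrak P$ to the third component gives $\|p-\langle p\rangle\|\lesssim\varepsilon^2(\|f\|+\|X\|)$. Replace $p$ by the constant $p^*$ for which $\int\rho Tc(p-p^*)=0$. This produces an $X^*\in\mathcal V_0$ with
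$$\|X-X^*\|+\|\mathcal T_0(z)X^*-f\|\lesssim\varepsilon^2(\|f\|+\|X\|).$$
Since $\mathcal T_0(z)^{-1}$ is bounded on $Z$, the assertion follows.

**Part (2).** We prove a more general estimate, which is also needed later. Let $0\le\varepsilon\le1$, ${\rm Re}\,z\ge0$ and $\mathcal T_\varepsilon(z)X=(\varepsilon G,H,F)$, with no integral constraints imposed. Put
$$\delta=|z|^{-1/2},\qquad\zeta=\varepsilon z,\qquad M=\|G\|_{-1}+\|F\|_{-1},$$
$$U=zu,\qquad\Pi=zp,\qquad Y=A(U+gv)+b\Pi.$$
By Eqs. (2.2) and (2.3), the equations become
$$zY=\nabla\cdot\big(K\nabla U+B(U,\Pi)\big)+\zeta G,\tag{A.2}$$
$$\nabla\cdot v+\beta\Pi+Tb\cdot A^{-1}Y=H,\tag{A.3}$$
$$\nabla\Pi=-\zeta^2\rho v+\zeta^2z^{-1}\big(\nabla\cdot\sigma(v)+F\big),\tag{A.4}$$
$$z\int\rho v\cdot w+a(v,w)=F(w)\qquad\forall\,w\in H^1_{0,\sigma}.\tag{A.5}$$
These hold also for $\varepsilon=0$.

Let $\phi$ solve $\nabla\cdot(\rho^{-1}\nabla\phi)=\nabla\cdot v$ with Neumann boundary conditions, and define
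$$v_0=\rho^{-1}\nabla\phi,\qquad\Pi_0=\langle\Pi\rangle-\zeta^2\mathfrak P(\rho v).$$
Then $v_0\cdot\mathbf n=0$ on $\partial\Omega$ and $\|v_0\|_1\lesssim\|\nabla\cdot v\|$.

**Lemma A.1.** *Given $\zeta_1$, there are $R,c_0>0$ with the following properties for $|z|\ge R$ and $|\zeta|\le\zeta_1$.*

*(i) With $Q=M+\delta^{-1/2}(\|\Pi\|+\|H\|)$,*
$$\|v\|_1+\|U\|_1+\delta^{-1}\big(\|Y\|+\|v-v_0\|\big)+\delta^{-1/2}\big(\|v_0\|_1+\|\Pi_0\|_1\big)+\delta^{-2}\|\Pi-\Pi_0\|\lesssim Q.$$

*(ii) If $H=0$ and $|\zeta|\le c_0$, then*
$$\|v\|_1+\|U\|_1+\delta^{-1}\big(\|v\|+\|U\|+\|\Pi\|+\|\nabla\cdot v\|\big)\lesssim M.$$

The case $\varepsilon=0$ of (ii) gives injectivity and Eq. (3.1). Together with Part (1), this proves Part (2).

**Proof of Lemma A.1.** Put $I=\|\Pi\|+\|\nabla\cdot v\|$ and $Q'=M+\delta^{-1/2}I$. We first prove (i) with $Q'$ in place of $Q$. We use the fact that $|zx_1+x_2|\ge(|z|x_1+x_2)/\sqrt2$ for $x_1,x_2\ge0$.

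Let $\kappa$ be smooth and compactly supported on $[0,\infty)$, with $\kappa=1$ near $0$. Put $\kappa_\delta(x)=\kappa({\rm dist}(x,\partial\Omega)/\delta)$. The trace inequality on surfaces parallel to $\partial\Omega$ gives
$$\delta^{-1}\|\kappa_\delta f\|+\|\kappa_\delta f\|_1\lesssim\delta^{-1/2}\|f\|_1.\tag{A.6}$$

*The velocity.* The field $j=\kappa_\delta v_0-\mathfrak B\nabla\cdot(\kappa_\delta v_0)$ is solenoidal and equals $v_0$ on $\partial\Omega$. By Eqs. (A.1) and (A.6), $\delta^{-1}\|j\|+\|j\|_1\lesssim Q'$. The field $w=v-v_0+j$ belongs to $H^1_{0,\sigma}$ and is orthogonal to the gradient $\rho v_0$. So Eq. (A.5) gives
$$z\int\rho|w|^2+a(w,\bar w)=F(\bar w)+z\int\rho j\cdot\bar w+a(j-v_0,\bar w).$$
Hence $\delta^{-1}\|w\|+\|w\|_1\lesssim Q'$, and therefore $\delta^{-1}\|v-v_0\|+\|v\|_1\lesssim Q'$.

*The pressure.* We now have $\|v\|\lesssim I+\delta Q'$, so $\|\Pi_0\|_1\lesssim\delta^{1/2}Q'$. By Eq. (A.4),
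$$\Pi-\Pi_0=\zeta^2z^{-1}\mathfrak P(\nabla\cdot\sigma(v)+F),$$
whose norm is $\lesssim|\zeta|^2\delta^2Q'$.

*The scalar fields.* Put $U_0=-gv_0-A^{-1}b\Pi_0$ and $U_1=U-(1-\kappa_\delta)U_0\in H^1_0$. Then $\|U_0\|_1\lesssim\delta^{1/2}Q'$, and
$$Y-AU_1=-A\kappa_\delta U_0+Ag(v-v_0)+b(\Pi-\Pi_0).$$
Thus $\delta^{-1}\|Y-AU_1\|+\|U-U_1\|_1\lesssim Q'$. Testing Eq. (A.2) with $\bar U_1$ yields
$$\delta^{-2}\|U_1\|^2+\|U_1\|_1^2\lesssim Q'\big(\delta^{-1}\|U_1\|+\|U_1\|_1\big)+\|U_1\|\,\|U_1\|_1.$$
For small $\delta$ the last term is absorbed, and $\|U\|_1+\delta^{-1}\|Y\|\lesssim Q'$.

Eq. (A.3) now gives $I\lesssim\|\Pi\|+\|H\|+\delta Q'$. So $Q'\lesssim Q$ for small $\delta$, which proves (i).

For (ii), integration of Eq. (A.3) gives $|\int\beta\Pi|\lesssim\delta Q'$, while Eq. (A.4) gives $\|\Pi-\langle\Pi\rangle\|\lesssim|\zeta|^2(I+\delta Q')$. Using Eq. (A.3) once more,
$$I\lesssim|\zeta|^2I+\delta M+\delta^{1/2}I.$$
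For small $c_0$ and $\delta$, it follows that $I\lesssim\delta M$ and $Q'\lesssim M$. Since $U=A^{-1}(Y-b\Pi)-gv$, this proves (ii). ∎

## Appendix B: Proof of Proposition 3.3

We keep the notation of Appendix A. The proof rests on two further lemmas.

**Lemma B.1.** *There is a $\zeta_1$ such that, if $H=0$ and $|\zeta|\ge\zeta_1$, then $\|v\|_1\lesssim M$ and $\|u\|_1+\|p\|\lesssim\varepsilon M$.*

**Lemma B.2.** *Consider a sequence of solutions of Eqs. (A.2)–(A.5) with $\varepsilon\to0$, ${\rm Re}\,z\ge0$ and $\zeta\to\zeta_0\ne0$. Suppose that $\|\Pi\|$ is bounded, $\delta^{1/2}M\to0$, and $\delta^{-1}H\to H_\infty$ in $L^2$. Then, along a subsequence, $\Pi$ converges in $L^2$ to some $\Pi_\infty$. This limit vanishes unless $\zeta_0=\pm i\omega$ for a sound frequency $\omega$. If $\zeta_0=i\omega$, then $\Pi_\infty\in E_\omega$ and, for all $e\in E_\omega$,*
$$\delta^{-1}(\zeta^2+\omega^2)\int\beta\Pi e\ \longrightarrow\ i^{-1/2}\int\beta(R_\omega\Pi_\infty)e-\omega^2\int H_\infty e .\tag{B.1}$$

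Here and below, square roots are principal.

**Proof of Prop. 3.3 assuming the lemmas. Part (1).** We first prove Eq. (3.3) as an a priori estimate. Take $\zeta_1$ from Lemma B.1, and then $R$ and $c_0$ from Lemma A.1. The estimate holds in three regions:

- for $|z|\le R$, by (S.1) and Prop. 3.1(1);
- for $|z|\ge R$ and $|\zeta|\le c_0$, by Lemma A.1(ii);
- for $|\zeta|\ge\zeta_1$, by Lemma B.1.

In the remaining region $c_0\le|\zeta|\le\zeta_1$ it suffices, by Lemma A.1(i), to show that $\|\Pi\|\lesssim\delta^{1/2}M$ for small $\varepsilon$.

If this fails, there is a sequence as in Lemma B.2 with $\|\Pi\|=1$ and $H=0$. Then $\Pi_\infty\ne0$ and, after complex conjugation if necessary, $\zeta_0=i\omega$. Choose $e$ with $\int\beta\Pi_\infty e\ne0$. Eq. (B.1) shows that $\delta^{-1}(\zeta-i\omega)$ converges to some $\mu$, with ${\rm Re}\,\mu\ge0$. It then shows that
$$(2i\omega\mu-i^{-1/2}R_\omega)\Pi_\infty=0.$$
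Thus $\mu=\mu_\lambda$ for an eigenvalue $\lambda$ of $R_\omega$, where
$$\mu_\lambda=-\frac{i^{1/2}\lambda}{2\omega},\qquad{\rm Re}\,\mu_\lambda=\frac{{\rm Im}\,\lambda-{\rm Re}\,\lambda}{2\sqrt2\,\omega}.\tag{B.2}$$
This contradicts (S.2), and so the a priori estimate holds.

Now fix a small $\varepsilon$. General data $(G,H,F)\in\mathcal W$ are reduced to the case $H=0$ by subtracting $\rho^{-1}\mathfrak B(\rho H)$ from $v$. Hence $\mathcal T_\varepsilon(z)$ is bounded below, locally uniformly on ${\rm Re}\,z\ge0$. It is invertible for large real $z$, and therefore on the whole half-plane by the method of continuity.

**Part (2).** Suppose that there is a sequence $\varepsilon\to0$ along which $\mathcal T_\varepsilon(z)$ is invertible for all ${\rm Re}\,z>0$. We show that the weak forms of (S.1) and (S.2) hold.

Assume first that $\mathcal T_0(z_0)$ is not injective, with ${\rm Re}\,z_0>0$. By Prop. 3.1 and the analytic Fredholm theorem, $z_0$ is isolated among such points. By Prop. 3.1(1), $\mathcal T_\varepsilon(z)^{-1}$ is uniformly bounded on a small circle about $z_0$. By the maximum principle, it is uniformly bounded at $z_0$. For any $f\in\mathcal W$, a weak limit of $\mathcal T_\varepsilon(z_0)^{-1}f$ then lies in $\mathcal V_0$ and solves $\mathcal T_0(z_0)X=f$. So $\mathcal T_0(z_0)$ is surjective. This is impossible, since its index is zero.

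Assume next that some $R_\omega$ has an eigenvalue with ${\rm Re}\,\lambda<|{\rm Im}\,\lambda|$. As $R_\omega$ is real, we may suppose that ${\rm Re}\,\mu_\lambda>0$. Choose $e_0\in E_\omega$ outside the range of $\lambda-R_\omega$. Choose also a closed disc about $\mu_\lambda$, lying in the open right half-plane and containing no other point of the form (B.2) for this $\omega$. For $\mu$ in this disc, put
$$\delta_0=(\varepsilon/\omega)^{1/2},\qquad z=\varepsilon^{-1}(i\omega+\delta_0\mu),$$
and let $\Pi(\mu)$ correspond to the data $(0,\delta_0\beta e_0,0)$. It is holomorphic in $\mu$, and $\delta/\delta_0\to1$ uniformly.

On the boundary circle, $\|\Pi(\mu)\|$ is bounded uniformly in $\varepsilon$. Otherwise we could divide by this norm and apply Lemma B.2 with $H_\infty=0$, obtaining a point of the form (B.2) on the circle. By the maximum principle, $\Pi(\mu_\lambda)$ is bounded. Lemma B.2 then gives
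$$i^{-1/2}(\lambda-R_\omega)\Pi_\infty=-\omega^2e_0,$$
contrary to the choice of $e_0$. ∎

**Proof of Lemma B.1.** Put $\tilde U=U+gv\in H^1_0$. Eq. (A.3) reads
$$T(b\cdot\tilde U+c\Pi)+\nabla\cdot v=0,$$
so that $\|\Pi\|\lesssim\|U\|+\|v\|_1$. Test this equation with $z\bar\Pi$, Eq. (A.2) with $T\overline{\tilde U}$, and Eq. (A.4) with $\bar z\bar v$, and add. The two terms that couple $\Pi$ to $\nabla\cdot v$ have a purely imaginary sum. The other terms containing a factor $z$ add up to $z$ times a nonnegative quantity. Taking real parts, we obtain
$${\rm Re}\int\big(K\nabla U+B(U,\Pi)\big):\nabla(T\overline{\tilde U})+|\zeta|^2a(v,\bar v)\le{\rm Re}\big[\zeta G(T\overline{\tilde U})+|\zeta|^2F(\bar v)\big].$$
For $|\zeta|\ge1$, the quantity $Q_1=\|U\|_1+|\zeta|\,\|v\|_1$ therefore satisfies
$$Q_1\lesssim\|U\|+\|v\|_1+|\zeta|M .$$

Eliminating $\Pi$ gives
$$Y=(A-c^{-1}bb^T)\tilde U-(Tc)^{-1}b\,\nabla\cdot v,$$
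where the matrix in parentheses is positive definite. Dividing Eq. (A.2) by $z$ and testing with $\overline{\tilde U}$, we find that
$$\|U\|\lesssim\|v\|_1+\delta(Q_1+|\zeta|M).$$
Since $\|v\|_1\le Q_1/|\zeta|$ and $\delta\le|\zeta|^{-1/2}$, it follows that $Q_1\lesssim|\zeta|M$ for large $|\zeta|$. As $u=U/z$ and $p=\Pi/z$, this proves the lemma. ∎

## Appendix C: Proof of Lemma B.2

**The interior limit.** In Lemma A.1(i) we have $Q=O(\delta^{-1/2})$. Along a subsequence, therefore, $\Pi_0\to\Pi_\infty$ and $v_0\to v_\infty$ weakly in $H^1$. Moreover $\Pi\to\Pi_\infty$, $v\to v_\infty$ and $Y\to0$ in $L^2$, and $U$ is bounded in $L^2$. Eqs. (A.3) and (A.4) give
$$\nabla\cdot v_\infty+\beta\Pi_\infty=0,\qquad\nabla\Pi_\infty=-\zeta_0^2\rho v_\infty,\qquad v_\infty\cdot\mathbf n=0\text{ on }\partial\Omega.$$
This proves all the assertions except Eq. (B.1). From now on $\zeta_0=i\omega$, so that $\delta^2z\to i$ and $v_\infty=\omega^{-2}\rho^{-1}\nabla\Pi_\infty$.

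**The boundary layer.** Near $\partial\Omega$ write $x=x'+\delta s\,\mathbf n(x')$, with $x'\in\partial\Omega$ and $s\ge0$. The volume element is $\delta(1+O(\delta s))\,dx'ds$. The fields $v$ and $U$ vanish at $s=0$. Their $s$-derivatives are bounded in $L^2(dx'ds)$, because $\delta(\|v\|_1^2+\|U\|_1^2)$ is bounded. Along a subsequence they converge weakly, on bounded ranges of $s$, to profiles $\mathsf V$ and $\mathsf U$. These vanish at $s=0$ and have $s$-derivatives in $L^2(\partial\Omega\times\mathbf R_+)$.

On bounded ranges of $s$, $\Pi$ converges strongly to $\Pi_\infty(x')$. Indeed, $\|\Pi-\Pi_0\|=O(\delta^{3/2})$, while the squared $L^2$ norm of $\Pi_0-\Pi_\infty$ on each parallel surface is $\lesssim\|\Pi_0-\Pi_\infty\|\,\|\Pi_0-\Pi_\infty\|_1\to0$.

In the rest of this Appendix, $\kappa$ denotes any smooth compactly supported function on $[0,\infty)$, primes denote $s$-derivatives, and $\iint$ is the integral over $\partial\Omega\times\mathbf R_+$. For smooth $f$ we have
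$$\int v\cdot\nabla(\kappa_\delta f)=-\int(\nabla\cdot v)\kappa_\delta f=O(\delta^{1/2}).$$
Hence $\iint\kappa'f\,\mathsf V\cdot\mathbf n=0$, and so $\mathsf V$ is tangential.

For smooth $w$ and $\psi$ on $\overline\Omega$, define
$$\Lambda_1(w)=\int\big[-\Pi\,\nabla\cdot w+\zeta^2\rho v\cdot w-\zeta^2z^{-1}v\cdot\nabla\cdot\sigma(w)\big],$$
$$\Lambda_2(\psi)=\int\big[Y\cdot\psi-z^{-1}U\cdot\nabla\cdot(K\nabla\psi)\big].$$
If $w$ and $\psi$ vanish on $\partial\Omega$ and are $O(\delta^{-1/2})$ in $H^1$, then Eqs. (A.4) and (A.2) give
$$\Lambda_1(w)=\zeta^2z^{-1}F(w)=o(\delta),\qquad\Lambda_2(\psi)=z^{-1}\Big(\zeta G(\psi)-\int B(U,\Pi):\nabla\psi\Big)=o(\delta).\tag{C.1}$$

Now fix smooth $w$ and $\psi$, with $w\cdot\mathbf n=0$ on $\partial\Omega$. In the layer, $\nabla\cdot(\kappa_\delta w)=O(1)$ and
$$\nabla\cdot\sigma(\kappa_\delta w)=\delta^{-2}\eta\kappa''w+O(\delta^{-1}),\qquad\nabla\cdot(K\nabla(\kappa_\delta\psi))=\delta^{-2}\kappa''K\psi+O(\delta^{-1}).$$
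In $\Lambda_1(\kappa_\delta w)$ we may thus replace $\Pi$ by $\Pi_\infty$, with error $o(\delta)$, and integrate that term by parts. It follows that
$$\delta^{-1}\Lambda_1(\kappa_\delta w)\to-\omega^2\iint\big[\kappa\rho(\mathsf V-v_\infty)+i\kappa''\eta\mathsf V\big]\cdot w,\tag{C.2}$$
$$\delta^{-1}\Lambda_2(\kappa_\delta\psi)\to\iint\big[\kappa\big(A(\mathsf U+g\mathsf V)+b\Pi_\infty\big)+i\kappa''K\mathsf U\big]\cdot\psi.\tag{C.3}$$

If $\kappa$ vanishes near $0$, these limits are zero by Eq. (C.1). Hence
$$\nu\mathsf V''=i(\mathsf V-v_\infty),\qquad D\mathsf U''=i(\mathsf U+g\mathsf V+A^{-1}b\Pi_\infty).\tag{C.4}$$
The conditions at $s=0$ and the square integrability of the derivatives determine the solutions. First,
$$\mathsf V=(1-e^{-(i/\nu)^{1/2}s})\,v_\infty.$$
Then, with $\mathsf M=i^{1/2}D^{-1/2}$,
$$\mathsf U'(0)=-\int_0^\infty\mathsf M^2e^{-\mathsf Ms}(g\mathsf V+A^{-1}b\Pi_\infty)\,ds.$$
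Evaluating the integral, we obtain
$$\mathsf V'(0)=i^{1/2}\nu^{-1/2}v_\infty,\qquad\mathsf U'(0)=-i^{1/2}\big[D^{-1/2}A^{-1}b\,\Pi_\infty+(D^{1/2}+\nu^{1/2})^{-1}gv_\infty\big].\tag{C.5}$$

**The solvability condition.** Let $e\in E_\omega$, and take $w=\rho^{-1}\nabla e$, $\psi=TeA^{-1}b$ and $\kappa=1$ near $0$. Eq. (C.1) applies to $(1-\kappa_\delta)w$ and $(1-\kappa_\delta)\psi$. So $\delta^{-1}\Lambda_1(w)$ and $\delta^{-1}\Lambda_2(\psi)$ have the limits (C.2) and (C.3). On integrating these twice by parts in $s$ and using Eq. (C.4), only the boundary terms remain. They are
$$-i\omega^2\int_{\partial\Omega}\eta\,\mathsf V'(0)\cdot w\qquad\text{and}\qquad i\int_{\partial\Omega}K\mathsf U'(0)\cdot\psi,$$
respectively. On the other hand, the definitions of $\Lambda_1$ and $\Lambda_2$ give
$$\Lambda_1(w)=\omega^2\int\beta\Pi e+\zeta^2\int v\cdot\nabla e+O(\delta^2),\qquad\Lambda_2(\psi)=\int Y\cdot\psi+O(\delta^2).$$
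By Eq. (C.5), therefore,
$$\delta^{-1}\Big(\omega^2\int\beta\Pi e+\zeta^2\int v\cdot\nabla e\Big)\to i^{-1/2}\int_{\partial\Omega}\frac{\nu^{1/2}}\rho\nabla\Pi_\infty\cdot\nabla e,\tag{C.6}$$
$$\delta^{-1}\int Y\cdot\psi\to i^{-1/2}\int_{\partial\Omega}Te\;b\cdot\big[D^{1/2}A^{-1}b\,\Pi_\infty+D(D^{1/2}+\nu^{1/2})^{-1}gv_\infty\big].\tag{C.7}$$
Finally, testing Eq. (A.3) with $e$ gives
$$\int v\cdot\nabla e=\int\beta\Pi e+\int Y\cdot\psi-\int He .$$
We insert this in Eq. (C.6), and use Eq. (C.7), $\zeta^2\to-\omega^2$ and $v_\infty=\omega^{-2}\rho^{-1}\nabla\Pi_\infty$. In view of Eq. (3.2), the result is Eq. (B.1). ∎
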